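\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\eps\varepsilon
\renewcommand{\d}{{\mathrm d}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Res}{\operatornamewithlimits{Res}}

\begin{document}

\title{Determinantal approximations to $\zeta(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Hankel determinants whose entries are hypergeometric linear forms in $1$ and $\zeta(4)$,
and use them to show that the irrationality exponent of $\zeta(4)=\pi^4/90$ is less than $10.6$.
The previous record, due to Marcovecchio and Zudilin, is $12.51085940\dots$\,.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

For several decades after Ap\'ery's work \cite{Ap79}, the best bounds for the irrationality exponents of zeta values came from single sequences of hypergeometric linear forms, refined by the group method of Rhin and Viola \cite{RV96,RV01}.
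Here the exponent $\mu(\alpha)$ is the supremum of those $\mu$ for which $|\alpha-a/q|<q^{-\mu}$ has infinitely many rational solutions $a/q$.
For $\zeta(4)$, this approach led to a conditional estimate of Zudilin \cite{Zu03} and later to the bound $\mu(\zeta(4))\le12.51085940\dots$ of Marcovecchio and Zudilin~\cite{MZ19}.

Determinants of linear forms, advocated in \cite{Zu17,Br26}, have recently gone further.
Fauzan \cite{Fa26} used them to prove the irrationality of $\zeta(5)$, and Davidson and Raja \cite{DR26} developed his method to show that $\mu(\zeta(3))<4.62$.
Lai \cite{La26} applied it to the linear independence of $1$, $\zeta(3)$ and $\zeta(4)$; a different proof in \cite{LBK26} bounds the exponent of every nonzero rational combination of $\zeta(3)$ and $\zeta(4)$ by $66.3$.
In another direction, $\mu(\pi)=2$ is now known \cite{OA26}.
To our knowledge, none of this has changed the record for $\zeta(4)$ itself.

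The purpose of this paper is to prove that
\begin{equation}
\mu(\zeta(4))=\mu(\pi^4)\le\frac{1240}{117}=10.5982\dots\,.
\label{main}
\end{equation}
We integrate rational functions of $x^2$ with simple and double poles against the kernel $x^3\cos\pi x/\sin^3\pi x$.
A restriction on the degree removes $\zeta(3)$ from the result, and $\zeta(4)$ comes from the double poles alone.
Because the harmonic sums attached to simple poles have odd weight, two such poles at $x=m$ and $x=p-m$ produce no denominator at the prime~$p$.
It therefore pays to place long runs of simple poles on both sides of the double ones.

The general scheme is borrowed. Hankel determinants in the variable $x^2$ with a positive weight, estimated through logarithmic energy, are from \cite{Fa26}.
Factorial blocks of independent lengths, a degree smaller than the size of the determinant, and the use of Green energy for the perturbed determinant all appear in \cite{DR26}, as does a treatment of denominators by residue classes.
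Those works use simple poles only. The kernel $\cos\pi x/\sin^3\pi x$ occurs in the determinants of~\cite{La26}.
We do not rely on any results of these papers: the proof needs only the prime number theorem and standard potential theory.

Section~\ref{sec:int} introduces the linear forms and writes them as Barnes-type integrals.
In Section~\ref{sec:det} they are assembled into determinants, whose arithmetic and size are studied in Sections~\ref{sec:arith} and~\ref{sec:asymp}.
Section~\ref{sec:ex} contains the numerical work and the deduction of~\eqref{main}.

\section{Integral representations}
\label{sec:int}

For a positive integer $m$ and an indeterminate $X$, put
$$
H_k(m)=\sum_{l=1}^{m-1}\frac1{l^k}+\frac1{2m^k},
\qquad
\Psi_m(t)=H_3(m)+\frac3{2m}\bigl(X-H_4(m)\bigr)(t-m^2).
$$
Let $g\in\mathbb Q(t)$ have degree at most $-3$, and let all its poles be of order at most~$2$ and lie among $1^2,2^2,3^2,\dots$\,. Define
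\begin{equation}
\cL_X(g)=\sum_{m\ge1}\Res_{t=m^2}t\,g(t)\Psi_m(t)\in\mathbb Q+\mathbb QX.
\label{eqL}
\end{equation}
We are going to show that
\begin{equation}
\begin{split}
\cL_X(g)&=\frac1\pi\int_0^\infty g(-y^2)\,\frac{(\pi y)^3\cosh\pi y}{\sinh^3\pi y}\,\d y
\\ &\qquad
+\bigl(X-\zeta(4)\bigr)\sum_{m\ge1}\frac{3m}2\,(t-m^2)^2g(t)\Big|_{t=m^2}.
\end{split}
\label{eqint}
\end{equation}
The coefficients of $X$ on the two sides agree, so we may take $X=\zeta(4)$.

The function $f(x)=x^3g(x^2)$ is odd and is $O(x^{-3})$ at infinity. Hence
$$
f(x)=\sum_{m\ge1}A_m\biggl(\frac1{(x-m)^2}-\frac1{(x+m)^2}\biggr)
+\sum_{m\ge1}C_m\biggl(\frac1{x-m}+\frac1{x+m}\biggr)
$$
with $\sum_mC_m=0$. The first term on the right of \eqref{eqint} equals
$$
\frac1{2\pi i}\int_{-i\infty}^{i\infty}f(x)K(x)\,\d x,
\quad\text{where}\quad
K(x)=\frac{\pi^3\cos\pi x}{\sin^3\pi x}=\sum_{l\in\mathbb Z}\frac1{(x-l)^3}.
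$$
The integrand is regular at the origin, and we move the path to $\Re x=\frac12$.
For $h>\frac12$, closing the path to the left for the first fraction and to the right for the second one gives
$$
\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}\biggl(\frac1{x-h}+\frac1{x+h}\biggr)K(x)\,\d x
=-\sum_{l\ge0}\frac1{(l+h)^3}-\sum_{l\ge1}\frac1{(l+h)^3}.
$$
At $h=m$ the right-hand side has value $2(H_3(m)-\zeta(3))$ and derivative $6(\zeta(4)-H_4(m))$.
As $\sum_mC_m=0$, our integral is equal to
$$
2\sum_{m\ge1}\Bigl(C_mH_3(m)+3A_m\bigl(\zeta(4)-H_4(m)\bigr)\Bigr).
$$
The substitution $t=x^2$ in \eqref{eqL} gives the same expression for $\cL_{\zeta(4)}(g)$, and \eqref{eqint} follows.

\section{Determinants for $\zeta(4)$}
\label{sec:det}

Throughout, $c$ runs over the set $\{1,2,6,16,24\}$, which is equipped with the weights
$$
\eps_1=-2,\quad \eps_2=\eps_6=-1,\quad \eps_{16}=\eps_{24}=1;
\qquad \sum_c\eps_c=-2,\quad \sum_c\eps_cc=30.
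$$
The step function $e(x)=-\sum_{c\ge x}\eps_c$ takes the values $2,0,-1,-2,-1,0$ on
$$
(0,1],\quad(1,2],\quad(2,6],\quad(6,16],\quad(16,24],\quad(24,\infty),
$$
respectively. For a positive integer $n$, write $e_m=e(m/n)$ and
$$
R(t)=\prod_{m=1}^{24n}(t-m^2)^{e_m},
\qquad\text{so that}\quad
\sum_me_m=-30n,\quad \sum_me_m^2=56n.
$$
With $N=15n-1$ and $\kappa\in\{0,1\}$, our determinants are
$$
\Delta(X)=\Delta_{n,\kappa}(X)=\det\bigl(\cL_X(t^{i+j+\kappa}R)\bigr)_{0\le i,j<N}\in\mathbb Q[X].
$$
Every function $t^{i+j+\kappa}R(t)$ here has degree at most $-3$.
By \eqref{eqint}, the coefficient of $X$ in the matrix is a sum of matrices of rank one, one for each double pole of~$R$. Therefore
\begin{equation}
\deg\Delta\le10n.
\label{eqdeg}
\end{equation}

For real $X\ne\zeta(4)$ we always choose $\kappa=0$ if $X>\zeta(4)$, and $\kappa=1$ otherwise.
The numbers $R(-y^2)$ are positive, and so are the values of $(t-m^2)^2R(t)$ at the double poles $t=m^2$.
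With this choice of $\kappa$, the two terms in \eqref{eqint} thus combine to give
$$
(-1)^\kappa\cL_X(t^{k+\kappa}R)=\int t^k\,\d M(t)
\quad\text{for}\; 0\le k\le2N-2.
$$
Here $M$ is a \emph{positive} measure, which has a positive density on $t<0$ and atoms at $m^2$ for $6n<m\le16n$.
Heine's formula for Hankel determinants yields
\begin{equation}
|\Delta(X)|=\frac1{N!}\idotsint\prod_{i<j}(t_i-t_j)^2\,\d M(t_1)\dotsb\d M(t_N)>0.
\label{eqHeine}
\end{equation}

Both the denominator and the size of $\Delta$ will be compared with the square root of the positive rational number
$$
\Pi_n=\prod_{1\le m<m'\le24n}(m'^2-m^2)^{e_me_{m'}}.
$$

\section{Arithmetic of the determinants}
\label{sec:arith}

For a polynomial, $\ord_p$ denotes the least $p$-adic order of its coefficients.
Let $D=D_{n,\kappa}$ be the positive rational number for which $D\Delta$ is a primitive polynomial in $\mathbb Z[X]$. Then
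\begin{equation}
\log D=\frac12\log\Pi_n+\sum_p\delta_p\log p,
\quad\text{where}\quad
\delta_p=-\ord_p\Delta-\frac12\ord_p\Pi_n.
\label{eqD}
\end{equation}
If $p>48n$, then all the entries of our matrix are $p$-integral and $\Pi_n$ is a unit, so that $\delta_p\le0$.
We fix a small $\theta>0$ and split the other primes at $\theta n$.

\medskip
First let $p\le\theta n$, and let $v$ be the least integer with $p^v>(48n)^2$.
The bilinear form $\langle\,\cdot\,,\cdot\,\rangle$ on $\mathbb R^{24n}$ with the matrix
$$
v(m,m')=\min\{v,\ord_p(m^2-m'^2)\}
$$
is positive semidefinite. Indeed, this matrix is the sum over $k=1,\dots,v$ of the indicators of the equivalence relations $m^2\equiv m'^2\pmod{p^k}$.
Heine's formula, applied to the functional \eqref{eqL}, expresses $N!\,\Delta$ as the sum over $m_1,\dots,m_N$ of the iterated residues at $t_i=m_i^2$ of
$$
\prod_{i<j}(t_i-t_j)^2\cdot\prod_it_i^{1+\kappa}R(t_i)\Psi_{m_i}(t_i).
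$$
Substitute $t_i=m_i^2+p^v\tau_i$. Then $t_i-t_j$ is divisible by $p^{v(m_i,m_j)}$, and $(t_i-m^2)^{e_m}$ is $p^{e_mv(m_i,m)}$ times a Laurent series in $\tau_i$ with $p$-integral coefficients.
Also $\ord_p\Psi_m\ge-3v$.
If the vector $\boldsymbol r$ records how often each $m$ occurs among the $m_i$, and $\boldsymbol e=(e_m)$, then the residue has order at least
$\langle\boldsymbol r,\boldsymbol r\rangle+\langle\boldsymbol r,\boldsymbol e\rangle-4vN$.
On the other hand,
$$
\tfrac12\ord_p\Pi_n=\tfrac14\langle\boldsymbol e,\boldsymbol e\rangle-14vn.
$$
Since $\langle\boldsymbol r+\frac12\boldsymbol e,\boldsymbol r+\frac12\boldsymbol e\rangle\ge0$ and $\ord_pN!\le N$, we get $\delta_p\le(4v+1)N+14vn$.
Now $v\log p=O(\log n)$, and Chebyshev's bound shows that, for large $n$,
\begin{equation}
\sum_{p\le\theta n}\delta_p\log p\le O(\theta n^2)
\label{eqsmall}
\end{equation}
with an absolute implied constant.

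\medskip
Next let $\theta n<p\le48n$, with $n$ so large that $p^2>48n$; from now on the constants in $O(1)$ may depend on~$\theta$.
We group the terms of \eqref{eqL} according to the class $m\equiv\pm y\pmod p$, where $0\le y<p/2$.
This writes our Hankel matrix as a sum of matrices, one for each class.
The class $y=0$ contributes $O(1)$ to $\ord_p\Pi_n$, and its matrix has rank $O(1)$ and entries of order at least $-O(1)$.

For $y\ne0$, list the members of the class in increasing order,
$$
m_1=y,\quad m_2=p-y,\quad m_3=p+y,\quad m_4=2p-y,\quad\dots,
$$
and put
$$
E=E(y)=\sum_{i\ge1}e_{m_i},
\qquad
r=r(y)=\sum_{i\ge3}\max\{0,-e_{m_i}\}.
$$
For distinct members not exceeding $24n$ we have $\ord_p(m_i^2-m_j^2)=1$, while squares from different classes are incongruent modulo~$p$. Hence
\begin{equation}
\frac12\ord_p\Pi_n=\sum_{0<y<p/2}J(y)+O(1),
\quad\text{where}\quad
J(y)=\frac14\Bigl(E^2-\sum_ie_{m_i}^2\Bigr).
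\label{eqJ}
\end{equation}

The sum of the residues of $P(t)R(t)$ over one class is $p$-integral for every $P\in\mathbb Z[t]$.
To see this, factor the denominator of $R$ into monic polynomials $Q_1Q_2$, where $Q_1$ collects the poles in the class.
The factors are coprime modulo $p$, so $PR=P_1/Q_1+P_2/Q_2$ with $p$-integral polynomials $P_1,P_2$.
The sum in question is the coefficient of $1/t$ in the expansion of $P_1/Q_1$ at infinity.
Thus, up to a $p$-integral matrix, we may replace $\Psi_{m_i}$ by $\Psi_{m_i}-H_3(y)$ throughout the class.

Now substitute $t=y^2+p\tau$. Pairing $l$ with $p-l$ in the harmonic sum shows that
\begin{equation}
H_3(p-y)\equiv H_3(y)\pmod p.
\label{eqrefl}
\end{equation}
Consequently $\Psi_{m_i}-H_3(y)$, as a polynomial in $\tau$ and $X$, has order at least $1$ for $i=1,2$.
For $i\ge3$ its order is at least $-3$.
At each pole in the class, $R$ is $p^E$ times a Laurent series with $p$-integral coefficients in the new variable, and $\d t=p\,\d\tau$.
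The bilinear form of the class is therefore
$$
p^{E-2}B'+p^{E+2}B'',
$$
where $B'$ comes from $i\ge3$ and $B''$ from $i\le2$.
Both forms have $p$-integral matrices in the basis $1,\tau,\tau^2,\dots$, and the rank of $B'$ is at most $r$, the total order of the poles involved.

The coefficient of $\tau^l$ in any power of $t$ is divisible by $p^l$.
By the Cauchy--Binet formula, returning to the basis $1,t,t^2,\dots$ gains $p^{k(k-1)}$ in the minors of size~$k$.
So each such minor of the matrix of the class has order at least
$$
k(k-1)+k(E+2)-4\min\{k,r\}=-\sum_{i=0}^{k-1}\gamma_i(y),
$$
where
$$
\gamma_i(y)=\begin{cases}
\phantom{-}2-E-2i &\text{if}\; 0\le i<r,\\
-2-E-2i &\text{if}\; i\ge r.
\end{cases}
$$
The determinant of a sum of $N\times N$ matrices is a signed sum of products of their minors, with sizes adding up to~$N$.
Together with \eqref{eqJ} this gives, for any $\lambda\ge0$,
\begin{equation}
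\delta_p\le\lambda N+\sum_{0<y<p/2}\Bigl(\sum_{i\ge0}\max\{0,\gamma_i(y)-\lambda\}-J(y)\Bigr)+O(1).
\label{eqlambda}
\end{equation}

\medskip
For $p\le12n$ we take $\lambda=3$. As $\gamma_i-3\le-E-1-2i$, the sum over $i$ is at most $\lfloor E^2/4\rfloor$.
Recalling that $3N<45n$ and $\frac14\sum_me_m^2=14n$, we obtain
$$
\delta_p\le59n-\tfrac14\,\#\{0<y<p/2:E(y)\text{ is odd}\}+O(1).
$$
Apart from at most one value of $y$, the number of $m_i\le cn$ is odd exactly when $y$ is less than the distance from $cn$ to $p\mathbb Z$.
Let $z_1\le z_2\le z_3\le z_4$ be the distances from the numbers $2,6,16,24$ (those $c$ with odd $\eps_c$) to $u\mathbb Z$, and put
$$
\omega(u)=(z_2-z_1)+(z_4-z_3)\ge0.
$$
Then
\begin{equation}
\delta_p\le n\bigl(59-\tfrac14\omega(p/n)\bigr)+O(1)
\quad\text{for}\; \theta n<p\le12n.
\label{eqmid}
\end{equation}

For $p>12n$ we take $\lambda=0$. Write $p=un$ and $y=xn$.
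As $m_5>24n$, the summand in \eqref{eqlambda} depends only on the four numbers $e(x)$, $e(u-x)$, $e(u+x)$, $e(2u-x)$.
The following table lists all the patterns which occur in the region $12<u<48$, $0<x<u/2$.
It gives the value of the summand and, if this is nonzero, the area occupied by the pattern (in brackets).
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
e(u-x),\,e(u+x),\,e(2u-x) & e(x)=2 & e(x)=0 & e(x)=-1 & e(x)=-2\\
\hline
-2,\,-2,\,-1 & 10\;[\frac14] & 11\;[\frac34] & \frac{23}2\;[\frac53] & \text{---}\\
-2,\,-2,\,0 & 8\;[\frac{13}4] & 8\;[\frac74] & 8\;[\frac13] & \text{---}\\
-2,\,-1,\,-1 & \text{---} & \text{---} & \frac{15}2\;[\frac{19}3] & \frac{15}2\;[3]\\
-2,\,-1,\,0 & 5\;[1] & 4\;[3] & \frac72\;[\frac{59}3] & 4\;[3]\\
-2,\,0,\,0 & \text{---} & \text{---} & 0 & 0\\
-1,\,-1,\,0 & \frac72\;[7] & \frac72\;[5] & \frac72\;[4] & \text{---}\\
-1,\,0,\,0 & 1\;[1] & 0 & -\frac12\;[60] & 0\\
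0,\,0,\,0 & 0 & 0 & 0 & 0\\
\hline
\end{array}
$$
For instance, the pattern $(-2,-2,-1,0)$ has $E=-5$, $r=1$, $\gamma_0=7$, $\gamma_1=1$ and $J=4$, so its value is~$4$.
The entry $-\frac12$ is the saving which \eqref{eqrefl} provides for two simple poles; its area consists of $28$ from $2<x\le6$ and $32$ from $16<x\le24$.
The values multiplied by the areas add up to $3209/12$.

We insert \eqref{eqsmall}, \eqref{eqmid} and the last computation in \eqref{eqD}, apply the prime number theorem, and let $\theta\to0$.
For both values of $\kappa$, the result is
\begin{equation}
\limsup_{n\to\infty}\frac1{n^2}\log\frac D{\sqrt{\Pi_n}}
\le C_2=12\cdot59+\frac{3209}{12}-\frac14\int_0^{12}\omega(u)\,\d u.
\label{eqC2}
\end{equation}

\section{Asymptotics of the determinants}
\label{sec:asymp}

We now estimate \eqref{eqHeine} uniformly for real $X$ with
\begin{equation}
0<|X-\zeta(4)|\le\exp(-124n).
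\label{eqX}
\end{equation}
Let $\varrho$ be the image of the signed measure $-e(h)\,\d h$ under $h\mapsto h^2$; its total mass is $30$.
For a signed measure $\nu$, write $I(\nu)=\iint\log|z-z'|\,\d\nu(z)\,\d\nu(z')$.
On the set $\Sigma=(-\infty,0]\cup[6^2,16^2]$ define
$$
V(z)=\begin{cases}2\pi\sqrt{-z}&\text{if}\; z\le0,\\ 124&\text{if}\; z>0,\end{cases}
\qquad
Q(z)=V(z)+\int\log|z-z'|\,\d\varrho(z').
$$

Put $t=n^2z$ and compare the sums $\sum_me_m\log|z-(m/n)^2|$ with integrals, using monotonicity for $z\le0$ and Stirling's formula at the poles.
We find that the atoms of $M$, and its density with respect to $\d\sqrt{-z}$, are at most
$$
n^{-60n}\exp(-nQ(z))\bigl(n(2+|z|)\bigr)^{O(1)}.
$$
Similarly,
$$
\tfrac12\log\Pi_n=450n^2\log n+\tfrac14I(\varrho)n^2+o(n^2).
$$
The squared Vandermonde product supplies $n^{2N(N-1)}$, so the terms of order $n^2\log n$ cancel in $\log(\sqrt{\Pi_n}\,|\Delta(X)|)$.

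Since $n=\frac1{15}(N-1)+\frac2{15}$, we can set aside the factors $\exp(-\frac2{15}Q(z_i))$ to make the integral converge, and bound
$$
\prod_{i<j}|z_i-z_j|^2\exp\bigl(-\tfrac1{15}Q(z_i)-\tfrac1{15}Q(z_j)\bigr)
$$
by its maximum on $\Sigma^N$.
The function $Q$ is continuous on $\Sigma$ and grows faster than any multiple of $\log|z|$.
By the theorem on the weighted transfinite diameter \cite[Theorems I.1.3 and III.1.3]{ST97}, the logarithm of this maximum is
$n^2\sup_\nu\bigl(I(\nu)-\int Q\,\d\nu\bigr)+o(n^2)$.
Here $\nu$ runs over positive measures of mass $15$ and finite energy, with compact support in~$\Sigma$. Thus
\begin{equation}
\frac1{n^2}\log\bigl(\sqrt{\Pi_n}\,|\Delta(X)|\bigr)\le\sup_\nu\cE(\nu)+o(1),
\quad
\cE(\nu)=I\bigl(\nu-\tfrac12\varrho\bigr)-\int V\,\d\nu.
\label{eqE}
\end{equation}

\medskip
To bound the supremum, we compare $\nu$ with an explicit measure $\nu_0$.
Write $s_x=\sqrt{x^2+Y^2}$, where $Y>0$ is a root (located in Section~\ref{sec:ex}) of the equation
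\begin{equation}
\sum_c\eps_cs_c=0,
\label{eqY}
\end{equation}
and $\Re s_x>0$ for $\Re x>0$. The function
$$
G(x)=2\sum_c\eps_c\log\frac{x+c}{s_x+s_c}
$$
is analytic for $\Re x>0$ and continuous up to the imaginary axis. By \eqref{eqY}, it is $60/x+O(x^{-2})$ at infinity.
For real $y$ with $|y|\ge Y$ we have $|iy+c|=|s_{iy}+s_c|$, so that $\Re G(iy)=0$.
Let $\nu_0$ be the image on $S=[-Y^2,0]$ of the measure $\frac1{2\pi}\Re G(iy)\,\d y$, $0\le y\le Y$, under $y\mapsto-y^2$.
The Schwarz formula for the half-plane gives
$$
G(x)=\int\frac{4x\,\d\nu_0(z)}{x^2-z}.
$$
In particular, $\nu_0$ has mass $15$. We will not need its positivity.

Put $\xi=\nu_0-\frac12\varrho$ and $U(z)=2\int\log|z-z'|\,\d\xi(z')$.
The function $U$ is continuous. In the first quadrant, $U(x^2)$ is the real part of a primitive of
\begin{equation}
G(x)-\sum_c\eps_c\log\frac{x+c}{x-c}=\sum_c\eps_c\bigl(\log(x^2-c^2)-2\log(s_x+s_c)\bigr).
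\label{eqU}
\end{equation}
On the imaginary axis $\arg(x^2-c^2)=\pi$, and $\sum_c\eps_c=-2$. Hence
$$
\frac{\d}{\d y}\bigl(U(-y^2)-2\pi y\bigr)=2\sum_c\eps_c\arg(s_{iy}+s_c).
$$
This vanishes for $0<y<Y$. For $y>Y$ it is negative, because the arguments are then positive and decrease with~$c$. Therefore
\begin{equation}
U-V=U(0)\quad\text{on}\; S,
\qquad
U-V\le U(0)\quad\text{on}\;(-\infty,-Y^2].
\label{eqFrost}
\end{equation}

For $h>0$ put $\Lambda(h)=U(h^2)-U(0)$, and
$$
\alpha(h,c)=\log\biggl|\frac{s_h-s_c}{s_h+s_c}\biggr|,
\qquad
\beta(h,c)=\log\biggl|\frac{hs_c+cs_h}{hs_c-cs_h}\biggr|.
$$
Then
\begin{equation}
\Lambda'(h)=\sum_c\eps_c\alpha(h,c),
\qquad
\Lambda(h)=\sum_c\eps_c\bigl(h\alpha(h,c)+c\beta(h,c)\bigr),
\label{eqLambda}
\end{equation}
where $h\alpha+c\beta$ is given its limiting value $2c\log(c/Y)$ at $h=c$.
The first formula is the real part of \eqref{eqU}.
The second follows from it and \eqref{eqY}, since $h\alpha+c\beta$ vanishes at $h=0$ and has derivative $\alpha+2s_c/s_h$.

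The measure $\xi$ has mass zero, so symmetrising the principal value integral gives
$$
\int zU'(z)\,\d\xi(z)=\iint\frac{2z}{z-z'}\,\d\xi(z')\,\d\xi(z)=\Bigl(\int\d\xi\Bigr)^2=0.
$$
(This is the antisymmetry of the Hilbert transform; the density of $\xi$ lies in $L^{3/2}$, and its product with $z$ lies in $L^3$.)
In view of \eqref{eqFrost}, the identity says that $\int V\,\d\nu_0=\frac12\int h\Lambda'(h)\,\d\varrho$.
We also have $I(\xi)=\frac12\int U\,\d\xi=\frac12\int V\,\d\nu_0-\frac14\int\Lambda(h)\,\d\varrho$. It follows that
\begin{equation}
\cE(\nu_0)=-\frac14\int\bigl(h\Lambda(h)\bigr)'\,\d\varrho=-C_0,
\quad\text{where}\quad
C_0=\frac14\sum_c\eps_cc\,\Lambda(c).
\label{eqC0}
\end{equation}

Finally, take any $\nu$ in \eqref{eqE}. We have
$$
\cE(\nu)=\cE(\nu_0)+\int(U-V)\,\d(\nu-\nu_0)+I(\nu-\nu_0).
$$
Let $\eta$ be the part of $\nu$ outside $S$, and let $\hat\eta$ be its balayage onto $S$.
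The potential of $\eta-\hat\eta$ is constant on $S$, and $I(\eta-\hat\eta)=-\iint g_S\,\d\eta\,\d\eta$, where $g_S\ge0$ is the Green function of $\overline{\mathbb C}\setminus S$ \cite[Sections II.4 and II.5]{ST97}.
The remaining measure $\nu-\nu_0-(\eta-\hat\eta)$ lives on $S$ and has mass zero.
So it is orthogonal to $\eta-\hat\eta$ with respect to $I$, and its own value of $I$ is nonpositive \cite[Lemma I.1.8]{ST97}.
With \eqref{eqFrost} we conclude that
\begin{equation}
\cE(\nu)\le-C_0+\int_{z>0}\bigl(\Lambda(\sqrt z)-124\bigr)\,\d\eta(z)-\iint g_S\,\d\eta\,\d\eta.
\label{eqGreen}
\end{equation}
The map $z\mapsto\sqrt{z/(z+Y^2)}$ takes $\overline{\mathbb C}\setminus S$ conformally onto the right half-plane, whence
\begin{equation}
g_S(h^2,h'^2)=\beta(h,h')=\log\frac{(hs_{h'}+h's_h)^2}{Y^2\,|h^2-h'^2|}
\quad\text{for}\; h,h'>0.
\label{eqg}
\end{equation}

\section{The irrationality measure of $\zeta(4)$}
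\label{sec:ex}

Three constants remain to be evaluated. We begin with $C_2$.
The function $\omega(u)$ is continuous, and it is linear between consecutive numbers $(c\pm c')/k$, where $c,c'\in\{2,6,16,24\}$ and $k$ is a positive integer.
Here are all these nodes in $[5,12]$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|ccccccccccc|}
\hline
u & 5 & \frac{26}5 & \frac{16}3 & \frac{11}2 & \frac{40}7 & 6 & \frac{32}5 & \frac{13}2 & \frac{20}3 & \frac{48}7 & 7\\
\omega(u) & 1 & \frac25 & \frac43 & 0 & \frac{12}7 & 0 & \frac{12}5 & \frac52 & \frac43 & \frac{16}7 & 2\\
\hline
u & \frac{22}3 & \frac{15}2 & 8 & \frac{26}3 & 9 & \frac{48}5 & 10 & \frac{32}3 & 11 & 12 & \\
\omega(u) & 0 & 1 & 0 & \frac43 & 0 & \frac{12}5 & 2 & \frac43 & 0 & 4 & \\
\hline
\end{array}
$$
Thus $\int_5^{12}\omega(u)\,\d u=8.757\dots$, and \eqref{eqC2} gives
\begin{equation}
C_2<973.23.
\label{eqnum2}
\end{equation}

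Equation \eqref{eqY} reads $s_{16}+s_{24}=2s_1+s_2+s_6$ and has the root $Y\approx11.00565$.
Formula \eqref{eqLambda} produces the following rounded values:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|ccccccc|}
\hline
h & 1 & 2 & 6 & 11 & 15 & 16 & 24\\
\hline
s_h & 11.0510 & 11.1859 & 12.5349 & 15.5603 & 18.6044 & 19.4197 & 26.4031\\
\Lambda(h) & 19.077 & 38.223 & 89.279 & 123.961 & 132.909 & 131.839 & 121.564\\
\hline
\end{array}
$$
It also gives $\Lambda'(15)=0.1653\dots$\,. From \eqref{eqC0} we get
\begin{equation}
C_0>1094.16.
\label{eqnum0}
\end{equation}

We turn to the last two terms of \eqref{eqGreen}. For $6<h<16$,
$$
-\Lambda''(h)=\frac{2h}{s_h}\biggl(\frac{s_{24}}{576-h^2}+\frac{s_{16}}{256-h^2}
+\frac{s_6}{h^2-36}+\frac{s_2}{h^2-4}+\frac{2s_1}{h^2-1}\biggr)>0.
$$
Hence $\Lambda$ increases on $[6,15]$, and $\Lambda(h)<124$ on $[6,11]$.
Because $g_S\ge0$, discarding the part of $\eta$ outside $[11^2,16^2]$ can only increase the right-hand side of \eqref{eqGreen}.
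We therefore regard $\eta$ as a measure in the variable $h\in[11,16]$.

On this interval $2h/s_h>1.413$, and the first fraction in the parentheses exceeds $0.058$.
By convexity, the last three add up to at least $45.82/(h^2-11.3)$.
By the Cauchy--Schwarz inequality,
$$
\frac{s_{16}}{256-h^2}+\frac{45.82}{h^2-11.3}\ge\frac{(\sqrt{s_{16}}+\sqrt{45.82})^2}{244.7}>0.51.
$$
Thus $\Lambda''<-0.8$, and
\begin{equation}
\Lambda(h)-124\le8.91+0.165(h-15)-0.4(h-15)^2
\quad\text{for}\; 11\le h\le16.
\label{eqpar}
\end{equation}

The function $k(h)=\log(2hs_h^2/Y^2)$ is concave on $[11,16]$, with $k(11)>3.783$ and $k(16)>4.601$.
So $k(h)\ge4.436+0.165(h-15)$ there.
In \eqref{eqg} we use $(hs_{h'}+h's_h)^2\ge4hh's_hs_{h'}$ and $h+h'\le2\exp(0.018)\sqrt{hh'}$ to obtain
\begin{equation}
\beta(h,h')\ge4.418+0.165\Bigl(\frac{h+h'}2-15\Bigr)-\log|h-h'|
\quad\text{for}\; h,h'\in[11,16].
\label{eqbeta}
\end{equation}

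If $\eta$ is nonzero, let it have mass $b\le15$, and let $\eta/b$ have mean $15+d$ and variance $\sigma^2$.
The semicircle law maximises $I$ among probability measures on $\mathbb R$ of given variance (the quadratic case of \cite[Theorem IV.5.1]{ST97}).
This means that
$$
\iint\log|h-h'|\,\d\eta\,\d\eta\le b^2\bigl(\log\sigma-\tfrac14\bigr).
$$
By \eqref{eqpar} and \eqref{eqbeta}, the last two terms of \eqref{eqGreen} add up to at most
$$
b\,(8.91+0.165d-0.4d^2-0.4\sigma^2)-b^2(4.668+0.165d-\log\sigma).
$$
Maximising over $d$ and $\sigma$, we bound this by
$$
8.91b+0.018b(1-b)^2-b^2\bigl(5.056-\tfrac12\log b\bigr).
$$
For $3\le b\le15$ the last expression is at most $8.91b-3.4b^2<0$.
For $0<b\le3$ the inequality $\log b\le b-1$ bounds it by $8.928b-5.592b^2+0.518b^3$.
The maximum of this cubic on $[0,3]$ is attained near $b=0.9145$ and is less than $3.89$. Consequently,
\begin{equation}
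\sup_\nu\cE(\nu)\le-C_0+3.89.
\label{eqnum1}
\end{equation}

Now combine \eqref{eqC2} and \eqref{eqE} with \eqref{eqnum2}, \eqref{eqnum0} and \eqref{eqnum1}.
Since
$$
973.23-1094.16+3.89<-117,
$$
for all large $n$ and all real $X$ satisfying \eqref{eqX} we have
$$
0<|D\Delta(X)|<\exp(-117n^2),
$$
the nonvanishing being \eqref{eqHeine}.
If $X=a/q$ is rational, then $q^{10n}D\Delta(a/q)$ is an integer by \eqref{eqdeg}, and this forces $q>\exp(11.7n)$.
Given a large $q$, take $n=\lfloor(\log q)/11.7\rfloor+1$. Then no fraction $a/q$ satisfies \eqref{eqX}.
As $\zeta(4)$ is irrational, this means that
$$
\Bigl|\zeta(4)-\frac aq\Bigr|>\exp(-124n)\ge\exp(-124)\,q^{-1240/117}
\quad\text{for all}\; a\in\mathbb Z,
$$
and \eqref{main} is proved.

\medskip
The parameters $1,2,6,16,24$ were kept small so that the tables stay short, and we do not claim that they are optimal.
The expected equality $\mu(\zeta(4))=2$ remains open.
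It is not a formal consequence of $\mu(\pi)=2$: rational approximations to $\pi^4$ give approximations to $\pi$ from varying quartic fields, and we have not been able to extend the method of \cite{OA26} to that setting.

\end{document}
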